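\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Examples}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newenvironment{pf}{\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{On splittings of numerically anticanonical divisors
on surfaces of class VII$_0^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a minimal compact complex surface with $b_1=1$ and $b_2>0$.
Dloussky proved that $S$ contains a global spherical shell as soon as a
positive multiple of $-K_S$ is numerically equivalent to a divisor. We give a
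short proof. On a suitable covering, the anticanonical class is the sum of two
orthogonal effective divisors, and one exact sequence then attaches a rational
curve to each vector of Donaldson's basis. No deformation and no study of
configurations of curves is needed.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The class VII$_0^+$ consists of the minimal compact complex surfaces $S$ with
$b_1(S)=1$ and $b_2(S)>0$. A global spherical shell (GSS) in $S$ is an open set
with connected complement which is biholomorphic to a neighbourhood of $S^3$ in
$\CC^2\setminus\{0\}$. A divisor $D$ on $S$ is numerically anticanonical (NAC)
if $D$ and $-mK_S$ have the same class in $H^2(S,\QQ)$ for some integer
$m\ge1$. Our purpose is to give a simple proof of the main theorem of \cite{D}.

\begin{Th}[Dloussky]\label{main}
Every surface of class VII$_0^+$ with a NAC divisor contains a GSS. This holds
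in particular if $H^0(S,K_S^{-m}\otimes F)\neq0$ for some $m\geq1$ and some
flat line bundle $F$.
\end{Th}

Besides the general theory of surfaces, for which we refer to \cite{BHPV}, we
use three earlier theorems. All three are also used in \cite{D}.
\begin{itemize}
\item {\bf Donaldson} \cite{Don}. If the intersection form of a closed oriented
smooth $4$-manifold $X$ is negative definite, then $H^2(X,\ZZ)/{\rm Torsion}$
has a basis $(e_i)$ with $e_ie_j=-\delta_{ij}$.
\item {\bf Enoki} \cite{E}. A surface of class VII$_0^+$ with a nonzero
effective divisor of square zero contains a GSS.
\item {\bf Dloussky--Oeljeklaus--Toma} \cite{DOT}. A surface $S$ of class
VII$_0^+$ with $b_2(S)$ rational curves contains a GSS.
\end{itemize}
The problem is therefore to obtain $b_2(S)$ rational curves from one NAC
divisor.

In \cite{D} this is done by finding a cycle of rational curves and determining
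the classes of the curves in the cycle and in its branches. That proof relies
on Nakamura's characterizations of parabolic, hyperbolic and half Inoue
surfaces \cite{N1}, on Gorenstein singularities, on deformations which smooth
the nodes of the cycle and lead to blown-up Hopf surfaces \cite{N2}, and on the
descent of a GSS to finite quotients. Nodal curves need a separate computation.
Recently a proof that every surface of class VII$_0^+$ contains a GSS was given
in a preprint of OpenAI \cite{O}, and reworked in about seventy pages by Li
\cite{L}. It uses the same three theorems, together with a weighted index
theory on the infinite cyclic covering and an analysis of noncompact divisors.
None of these additional tools is needed here.

Section 1 shows that one may pass freely to coverings, ramified or not,
provided that the statement to be proved is that rational curves span
$H^2(S,\QQ)$. In section 2 we first reduce to a divisor $\Delta$ in the class
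of $-K$. We then show that, on an unramified covering,
$$\Delta=A+B,\qquad A>0,\quad B>0,\quad AB=0.$$
Each vector $e_i$ has degree $1$ on $\Delta$. If it had nonnegative degree on
all curves, it would have degree zero on all components of $A$, or on all
components of $B$. This is excluded by Riemann--Roch and minimality. So $e_i$
is negative on some curve, and by adjunction this curve is rational and
determines $i$.

Several ingredients come from earlier work, although we prove them. Writing
curves in the basis $(e_i)$ is due to Nakamura \cite{N2} and Dloussky \cite{D},
and the proof in \cite{D} also ends by testing the anticanonical relation on a
basis vector to which no curve is attached. The vanishing argument in
Proposition \ref{curves} is a variant, for possibly nonreduced divisors, of a
lemma of Nakamura on cycles \cite[(2.4)]{N2}. The ramified covering of Lemma
\ref{root} is that of \cite[(1.3)]{DOT}. The restriction sequence of $\Delta$
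is used in \cite{D} to find a cycle, and anticanonical curves which become
disconnected on a covering appear in \cite[\S3]{FP}. The simplification comes
from using the splitting $A+B$ in place of the cycle, and from descending
cohomology classes in place of the shell.

\begin{Rem}{\rm Our conventions are as follows. Surfaces are smooth, compact
and connected. Curves are reduced and irreducible, and a rational curve may be
singular. We write $D>0$ for a nonzero effective divisor. Line bundles are
written additively, a divisor also denotes its line bundle, and $\equiv$ means
equality in $H^2(X,\QQ)$.}
\end{Rem}

\section{Surfaces without divisors of square zero}

Let $X$ be a surface with $b_1(X)=1$, and put $K=K_X$, $n=b_2(X)$. By Kodaira's
results (see \cite{BHPV}, IV.2 and VI.1), the intersection form of $X$ is
negative definite and
$$h^0(\Omega^1_X)=h^2(\OO_X)=0,\qquad h^1(\OO_X)=h^1(K)=1,\qquad K^2=-n.$$
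Hence Riemann--Roch reads $\chi(L)=\frac12L(L-K)$. By the exponential sequence,
every class in $H^2(X,\ZZ)$ comes from a line bundle, and
$\Pic^0(X)=H^1(\OO_X)/H^1(X,\ZZ)\simeq\CC/\ZZ$.

\begin{Def}
A surface $X$ is called {\bf negative} if $b_1(X)=1$ and $D^2<0$ for every
divisor $D>0$. It is called {\bf spanned} if the classes of its rational curves
span $H^2(X,\QQ)$.
\end{Def}

On a negative surface {\it the classes of the curves are linearly independent}.
Indeed, a relation can be written $D_+\equiv D_-$ with $D_\pm\geq0$ without
common component; then $D_\pm^2=D_+D_-\geq0$, so $D_\pm=0$.

\subsection{Donaldson's basis and vanishing of sections}

Let $e_1,\ldots,e_n$ be the basis given by Donaldson's theorem. The coordinates
of $K$ are odd, since $e_i(e_i-K)$ is even, and the sum of their squares is
$n$. After changing signs we thus have
$$K\equiv e_1+\cdots+e_n,\qquad Ke_i=e_i^2=-1.$$
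For a divisor $D\equiv\sum a_ie_i$ this gives
\begin{equation}\label{genus}
-D(K+D)=\sum_{i=1}^n a_i(a_i+1),\qquad a_i=-e_iD\in\ZZ,
\end{equation}
where every term of the sum is nonnegative.

\begin{Lem}\label{basic}
Let $X$ be a negative surface of class VII$_0^+$.\\
1) $KC\geq0$ for every curve $C$. Hence $H^0(L)=0$ for every line bundle $L$
with $KL<0$.\\
2) If $M\equiv0$ is a nontrivial line bundle, then $H^q(M)=0$ for all $q$.\\
3) Every NAC divisor $D$ satisfies $D>0$.
\end{Lem}
\begin{pf}
1) As $C^2<0$, the number $KC=2p_a(C)-2-C^2$ can be negative only if $p_a(C)=0$
and $C^2=-1$. Minimality excludes this.

2) The divisor of a nonzero section of $M$ would have square zero, so it would
be empty and $M$ would be trivial. Since $K(K-M)=-n<0$, Serre duality and 1)
give $H^2(M)=0$. Finally $\chi(M)=0$.

3) Write $-mK\equiv D=D_+-D_-$ with $D_\pm\geq0$ without common component. Then
$0\leq mKD_-=D_-^2-D_+D_-\leq D_-^2$, so $D_-=0$. Also $D\neq0$, because
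$K^2\ne0$.
\end{pf}

\subsection{Coverings and blowing-ups}

\begin{Lem}\label{cover}
Let $f:Y\to X$ be a surjective holomorphic map of surfaces.\\
1) If $Y$ is spanned, so is $X$.\\
2) If $X$ is negative, so is $Y$.\\
3) If $f$ is a composition of blowing-ups, both converses hold.\\
4) If $f$ is unramified and $X$ is a negative surface of class VII$_0^+$, so is
$Y$.
\end{Lem}
\begin{pf}
1) The map $f_*:H^2(Y,\QQ)\to H^2(X,\QQ)$ is onto, as $f_*f^*=\deg f$. The
image of a rational curve is a point or a rational curve.

2) The zero and polar divisors of a nonconstant meromorphic function would give
a relation between the curves of $X$. So $X$ has algebraic dimension zero, and
so has $Y$, since $f$ is generically finite. By the Enriques--Kodaira
classification, either $b_1(Y)=1$, or $Y$ is bimeromorphic to a torus or a K3
surface and is therefore K\"ahler. In the second case, take
$0\neq\alpha\in H^1(X,\RR)$ and write $f^*\alpha=[\eta+\bar\eta]$ with $\eta$ a
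holomorphic $1$-form. The current $f_*\eta$ is closed of type $(1,0)$, so it is
a holomorphic $1$-form on $X$, and it vanishes. Then
$(\deg f)\alpha=f_*f^*\alpha=0$, a contradiction. Thus $b_1(Y)=1$, and the
intersection form of $Y$ is negative definite.

Suppose that $P>0$ is a divisor on $Y$ with $P^2=0$. Then $P\equiv0$, so
$f_*P\equiv 0$, and the effective divisor $f_*P$ is zero. Thus $f$ contracts
all components of $P$. But contracted curves have a negative definite
intersection matrix (\cite{BHPV}, III.2, applied to the Stein factorization of
$f$), which contradicts $P^2=0$.

3) The space $H^2(Y,\QQ)$ is spanned by $f^*H^2(X,\QQ)$ and the exceptional
curves, and the total transform of a rational curve has rational components.
For negativity, use $b_1(X)=b_1(Y)$ and $D^2=(f^*D)^2$.

4) The surface $Y$ is negative by 2). The bundle $K_Y=f^*K_X$ has nonnegative
degree on all curves and negative square, so $Y$ is minimal and $b_2(Y)>0$.
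\end{pf}

\section{Surfaces with a NAC divisor}

\subsection{Reduction to the case $m=1$}

\begin{Lem}\label{root}
Let $S$ be a negative surface of class VII$_0^+$ with a NAC divisor. Then there
is a surjective holomorphic map of surfaces $f:Y\to S$ such that a minimal
model $X$ of $Y$ carries a divisor $\Delta\equiv-K_X$.
\end{Lem}
\begin{pf}
Let $D\equiv-mK_S$; we have $D>0$ by Lemma \ref{basic}. Multiplying $D$ and $m$
by a positive integer, we may suppose that $D+mK_S\in\Pic^0(S)$. This group is
divisible, so there is a line bundle $N\equiv-K_S$ such that $mN$ has a section
$s$ with divisor $D$. The hypersurface $\{t^m=s\}$ of the total space of $N$ is
finite over $S$. Let $Y$ be a desingularization of one of its irreducible
components, and let $f:Y\to S$ be the projection. Then $t$ is a nonzero section
of $f^*N$, and the Jacobian $J$ of $f$ is a nonzero section of $K_Y-f^*K_S$.
Therefore
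$${\rm div}(t)-{\rm div}(J)\equiv-K_Y.$$
We take for $\Delta$ the direct image of this divisor in $X$.
\end{pf}

\subsection{Splitting the anticanonical divisor}

\begin{Def}
A divisor $\Delta$ {\bf splits} if $\Delta=A+B$ with $A>0$, $B>0$ and $AB=0$.
The divisors $A$ and $B$ may be nonreduced and may have common components.
\end{Def}

\begin{Prop}\label{split}
Let $X$ be a negative surface of class VII$_0^+$ with a divisor
$\Delta\equiv-K$. Then either $\Delta$ splits, or its inverse image on a
connected unramified double covering of $X$ splits.
\end{Prop}
\begin{pf}
We have $\Delta>0$ by Lemma \ref{basic}. Suppose that $\Delta$ does not split.
If $\Delta=A+B$, then $AB=-A(K+A)\geq0$ by (\ref{genus}). Hence
\begin{equation}\label{conn}
AB>0\quad\mbox{whenever}\quad\Delta=A+B,\ A>0,\ B>0.
\end{equation}
We shall show that the line bundle $F=K+\Delta\equiv0$ has order two and is
trivial on $\Delta$.

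1) {\it If $M\equiv0$, a nonzero section $s$ of $M|_\Delta$ vanishes nowhere.
In particular $H^0(\OO_\Delta)=\CC$.} This is Ramanujam's lemma (\cite{BHPV},
II.12), whose proof we recall. Let $A$ be maximal among the divisors
$0\leq A\leq\Delta$ with $s|_A=0$, and put $B=\Delta-A>0$. For each component
$C$ of $B$, the restriction $s|_{A+C}$ is a nonzero section of the kernel
$(M-A)|_C$ of $M|_{A+C}\to M|_A$, so $AC\leq0$. Thus $AB\leq0$, and $A=0$ by
(\ref{conn}). On every component of $\Delta$, then, $s$ is a nonzero section of
a line bundle of degree zero, and it has no zero.

2) {\it If $M\equiv0$ is nontrivial and $M|_\Delta$ is trivial, then
$M\simeq F$.} By Lemma \ref{basic}, $M$ has no cohomology. The sequence
$0\to M-\Delta\to M\to\OO_\Delta\to0$ and Serre duality give
$$h^1(F-M)=h^1(M-\Delta)=h^0(\OO_\Delta)\neq0.$$
By the same lemma, $F-M$ is trivial.

3) {\it $F$ is nontrivial.} Otherwise $\OO_X(-\Delta)\simeq K$, and since
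$H^0(\OO_\Delta)=\CC$ we have an exact sequence
$$0\to H^1(K)\to H^1(\OO_X)\to H^1(\OO_\Delta).$$
The first two spaces have dimension one, so the last map is zero. All elements
of $\Pic^0(X)\simeq\CC/\ZZ$ are then trivial on $\Delta$, which contradicts 2).

4) By 3), $F$ has no cohomology, so $0\to K\to F\to F|_\Delta\to0$ gives
$h^0(F|_\Delta)=h^1(K)=1$. By 1), $F|_\Delta$ has a nowhere vanishing section
$s$. Applying 2) to $M=-F$, we find that $2F$ is trivial. The equation $t^2=1$
in the total space of $F$ now defines an unramified double covering of $X$,
which is connected because $F$ is nontrivial. As $s^2\in H^0(\OO_\Delta)=\CC$,
we may suppose that $s^2=1$. Over the support of $\Delta$ the covering consists
of the two disjoint sheets $t=s$ and $t=-s$. Hence the inverse image of
$\Delta$ splits.
\end{pf}

\subsection{Rational curves attached to a splitting}

\begin{Prop}\label{curves}
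Let $X$ be a negative surface of class VII$_0^+$. Suppose that
$$-K\equiv A+B,\qquad A>0,\quad B>0,\quad AB=0,\quad A^2\leq-2,\quad
B^2\leq-2.$$
Then $X$ contains $n=b_2(X)$ smooth rational curves.
\end{Prop}
\begin{pf}
It is enough to find, for each $i$, a curve $C_i$ with $e_iC_i<0$. Indeed, for
$D=C_i$ the sum (\ref{genus}) equals $2-2p_a(C_i)\leq2$, and every positive
coordinate contributes at least $2$ to it. So $p_a(C_i)=0$, and $a_i$ is the
only positive coordinate of $C_i$. The curves $C_1,\ldots,C_n$ are then smooth,
rational and distinct.

Suppose on the contrary that some $e=e_i$ has nonnegative degree on every
curve. Since $eA+eB=-eK=1$, we may suppose by symmetry that $eA=0$. Then $e$
has degree zero on every component of $A$.

1) {\it There is a line bundle $L\equiv e$ which is trivial on $A$.} Choose any
line bundle $L_0\equiv e$. By the exponential sequence of $A$, which holds also
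for nonreduced divisors (\cite{BHPV}, II.2), we have $L_0|_A=\exp\xi$ with
$\xi\in H^1(\OO_A)$. Now $K(K+A)=B^2<0$, so
$H^2(\OO_X(-A))=H^0(K+A)^*=0$ by Lemma \ref{basic}. Hence $\xi$ lifts to
$\tilde\xi\in H^1(\OO_X)$, and we take $L=L_0-\exp\tilde\xi$.

2) From $0\to L-A\to L\to\OO_A\to0$ we obtain the exact sequence
$$H^1(L)\to H^1(\OO_A)\to H^2(L-A).$$
As $n=-A^2-B^2\geq4$, the three numbers
$$KL=-1,\qquad K(K-L)=1-n,\qquad K(K+A-L)=B^2+1$$
are negative. By Lemma \ref{basic} and Serre duality, $H^0(L)$, $H^2(L)$ and
$H^2(L-A)$ vanish. Since $\chi(L)=\frac12e(e-K)=0$, also $H^1(L)=0$. Therefore
$H^1(\OO_A)=0$, and
$$1\leq h^0(\OO_A)=\chi(\OO_A)=-\tfrac12A(K+A)=\tfrac12AB=0,$$
a contradiction.
\end{pf}

\subsection{Existence of a global spherical shell}

\noindent Proof of Theorem \ref{main}: Let $S$ be a surface of class VII$_0^+$
with a NAC divisor. By Enoki's theorem we may suppose that $S$ is negative.
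Take $Y$, $X$ and $\Delta$ as in Lemma \ref{root}. By Lemma \ref{cover}, $Y$
and $X$ are negative.

We claim that $X$ is spanned. If $b_2(X)=0$ there is nothing to prove.
Otherwise $X$ is of class VII$_0^+$, and by Lemma \ref{cover} it suffices to
prove the claim for a connected finite unramified covering of $X$. By
Proposition \ref{split} we may thus suppose that $\Delta$ has a splitting
$A+B$. Since $b_1(X)=1$, we can pass to one more connected unramified double
covering. This doubles the negative integers $A^2$ and $B^2$ and preserves
$AB=0$. Proposition \ref{curves} now gives $b_2$ rational curves on the
covering. Their classes are independent, which proves the claim.

By Lemma \ref{cover}, $Y$ and then $S$ are spanned. The classes of the rational
curves of $S$ are also independent, so there are exactly $b_2(S)$ such curves.
By the theorem of Dloussky, Oeljeklaus and Toma, $S$ contains a GSS.
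\hfill$\Box$

\begin{Ex}{\rm The following known surfaces (see \cite{D}) illustrate the two
double coverings. They are not used in the proof.\\
1) On an even Inoue--Hirzebruch surface, $\Delta$ is the sum of two disjoint
cycles, so it splits. On an odd one, $\Delta$ is a single cycle, and the
covering of Proposition \ref{split} is needed.\\
2) Take a surface with a GSS and $b_2=2$ whose curves are a nodal rational
curve $C$ and a smooth rational curve $R$, with $C^2=-1$, $R^2=-2$, $CR=1$.
Then $\Delta=2C+R$ has connected support, but it splits with $A=C$ and $B=C+R$.
Here $A^2=B^2=-1$ and only one curve is smooth, so the bound $-2$ in
Proposition \ref{curves} cannot be dropped.}
\end{Ex}

\end{document}
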